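\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Optimal domains for Adams inequalities]{Best constants and optimal domains for second order Adams inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetrization shows that the best constant in Moser's inequality is realized by radial functions on a ball. This argument is not available for Adams' inequality in $W^{2,N/2}_0(\Omega)$. We prove that its conclusion holds nevertheless. In every dimension $N\ge4$, at the critical exponent and with the usual truncated exponential, the supremum over all domains of given volume and all functions, of arbitrary sign, equals the supremum over radial functions on the ball. Equality forces the domain to be a ball and the function to be radial and of one sign. For $N=4$ this identifies the best constant in Adams' original inequality. We obtain the same conclusion for general convex nonlinearities vanishing to order $N/2$ when $N\ge10$, and for weighted inequalities with nonlinearities vanishing to order $4N$ when $N\ge3$.
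\end{abstract}
\maketitle

\section{Introduction and main results}

The purpose of this paper is to determine which domains and which functions give the best constant in the second order Adams inequality. Throughout, $\Omega\subset\R^N$ is a bounded open set, $B_1$ is the unit ball, and $\Omega^\sharp$ is the ball centered at the origin with $|\Omega^\sharp|=|\Omega|$. We begin with the first order result of Moser \cite{Mo}.

\medskip\noindent\textbf{Theorem A.} \emph{Let $N\ge2$ and $\alpha_N=N(N|B_1|)^{1/(N-1)}$. Then
\[\int_\Omega e^{\alpha_N|u|^{N/(N-1)}}dx\le c_0(N)|\Omega|\]
for all $u\in W^{1,N}_0(\Omega)$ with $\|\nabla u\|_N\le1$, and $\alpha_N$ cannot be increased.}\medskip

By the P\'olya--Szeg\H{o} inequality, the best $c_0$ is a supremum over radial functions on a ball. This reduction is the starting point of the existence theorem of Carleson and Chang \cite{CC}. For inequalities with power weights, Dong and Lu \cite{DL} combined it with a change of variables to pass from radial to general functions and to obtain maximizers.

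For $N\ge3$ put
\[p=\frac N2,\qquad r=\frac{N}{N-2},\qquad \kappa=N(N-2)|B_1|^{2/N},\qquad \beta_N=\kappa^r .\]
Thus $p$ and $r$ are conjugate exponents and $\beta_4=32\pi^2$. The second order case of the theorem of Adams \cite{Ad} reads as follows.

\medskip\noindent\textbf{Theorem B.} \emph{We have $\int_\Omega e^{\beta_N|u|^r}dx\le c_0(N)|\Omega|$ for all $u\in W^{2,p}_0(\Omega)$ with $\|\Delta u\|_p\le1$, and $\beta_N$ cannot be increased.}\medskip

Lu and Yang \cite{LY} proved the existence of maximizers in dimension four.

\medskip\noindent\textbf{Theorem C.} \emph{If $\Omega\subset\R^4$ is a smooth bounded domain, then the supremum of $\int_\Omega e^{32\pi^2u^2}dx$ over $u\in W^{2,2}_0(\Omega)$ with $\|\Delta u\|_2\le1$ is attained.}\medskip

DelaTorre and Mancini \cite{DM} extended Theorem C to $W_0^{m,2}$ in dimension $2m$. In that setting, Chen and Deng \cite{CD} recently showed that the maximizers on a ball are radial. These results concern a fixed domain. It is natural to ask whether, as in Theorem A, the ball is the best domain.

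There are two obstacles. The rearrangement of a function in $W^{2,p}_0$ need not belong to $W^{2,p}$, and one cannot replace $u$ by $|u|$. The same obstacles arise in Rayleigh's conjecture for the clamped plate. Talenti \cite{Ta2} treated the positive and negative parts on two separate balls. This led to the proofs by Nadirashvili \cite{Na} for $N=2$ and by Ashbaugh and Benguria \cite{AB} for $N=2,3$. For $N\ge4$ the two-ball problem does not give the sharp eigenvalue bound \cite{AL}. The recent proofs of the conjecture for $N\ge4$, by Suragan \cite{Su} and by Dai, Sun and Zhang \cite{DSZ1,DSZ2}, use transformations adapted to the quadratic eigenvalue problem. See \cite{BL,Le} for $L^p$ versions of the plate problem and \cite{ABLL} for Saint-Venant inequalities.

We use the truncated exponential that is standard for Adams inequalities (see \cite{RS}):
\[\Phi(\tau)=\sum_{k\ge k_0}\frac{\tau^k}{k!},\qquad k_0=\Big\lceil\frac N2\Big\rceil-1 .\]
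Let $\mu_N$ be the supremum of $|B_1|^{-1}\int_{B_1}\Phi(\beta_N|U|^r)\,dx$ over \emph{radial} $U\in W^{2,p}_0(B_1)$ with $\|\Delta U\|_p\le1$. Our main result is the following.

\begin{theorem}\label{T1}
Let $N\ge4$. For every $\Omega$ and every $u\in W^{2,p}_0(\Omega)$ with $\|\Delta u\|_p\le1$,
\[\int_\Omega\Phi(\beta_N|u|^r)\,dx\le\mu_N|\Omega| .\]
If equality holds, then $\Omega$ is a ball up to a null set, and $u$ or $-u$ is positive, radial and decreasing about its center.
\end{theorem}

For $N=4$ we have $\Phi(\tau)=e^\tau-1$, so the best constant in Theorem B is $1+\mu_4$. For $N\ge5$ the norm is not Hilbertian, and to our knowledge the symmetry statement is new even when $\Omega$ is a ball.

Next we consider general nonlinearities and weights. Let $H$ be convex on $[0,\infty)$, with $H(0)=0$ and $H>0$ on $(0,\infty)$. Let $W>0$ be radial and nonincreasing on $\R^N\setminus\{0\}$. Put $J(u)=\int H(|u|)W\,dx$. We say that \emph{balls are optimal for $(H,W)$} if the following two statements hold for every $\Omega$ and every $u\in W^{2,p}_0(\Omega)$ with $\|\Delta u\|_p\le1$.
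\begin{itemize}
\item[(a)] $J(u)\le\sup\{J(U):U\in W^{2,p}_0(\Omega^\sharp)\text{ radial},\ \|\Delta U\|_p\le1\}$.
\item[(b)] If this supremum is finite and equality holds, then $\Omega$ and $u$ are as in the equality case of Theorem \ref{T1}. If $W$ is strictly decreasing, the center is the origin.
\end{itemize}

\begin{theorem}\label{T2}
Let $N\ge9$ and $q=\max\{p,4r\}$, so that $q=N/2$ for $N\ge10$. If $H(\tau)/\tau^q$ is nondecreasing, then balls are optimal for $(H,1)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $N\ge3$. If $H(\tau)/\tau^{4N}$ is nondecreasing, then balls are optimal for $(H,W)$ for every weight $W$ as above.
\end{theorem}

Theorem \ref{T3} applies to $\int e^{\alpha|u|^r}|u|^q|x|^{-t}dx$ with $q\ge4N$ and $0\le t<N$, the second order analogue of the functionals in \cite{DL}. Whenever maximizers exist, the ball is strictly better than every other domain.

\begin{theorem}\label{T4}
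Assume one of the following.
\begin{itemize}
\item[(i)] $N=4$, $H(\tau)=e^{32\pi^2\tau^2}-1$, $W=1$, $t=0$, and $\Omega$ is a smooth domain.
\item[(ii)] $H(\tau)=\Phi(\alpha\tau^r)$ or $H(\tau)=\tau^qe^{\alpha\tau^r}$, $W=|x|^{-t}$ with $0\le t<N$ and $0<\alpha<(1-t/N)\beta_N$, and $(H,W)$ is covered by Theorem \ref{T2} or Theorem \ref{T3}.
\end{itemize}
Then the supremum of $J$ on $\Omega^\sharp$ is attained, and only by radial functions. The supremum on $\Omega$ is strictly smaller unless $\Omega$ is, up to a null set, a ball (centered at the origin if $t>0$).
\end{theorem}

We do not treat the untruncated exponential for $N\ge5$, the functional of Theorem \ref{T1} for $N=3$, or derivatives of order higher than two. We also do not claim that $\mu_N$ is attained for $N\ge5$.

Our first step is Talenti's reduction to two balls; the use of the signed rearrangement of $-\Delta u$ follows \cite{Ta2,ABLL}. The new step is the solution of the resulting nonlinear problem. By duality, we dominate the function on one ball by a single clamped radial function, and we estimate the energy that this saves. We then show that the saving is worth more than the whole contribution of the other ball.

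In Section 2 we carry out the reduction, and in Section 3 we prove the two main estimates. Section 4 contains the proofs of Theorems \ref{T2} and \ref{T3}. Theorem \ref{T1} is proved in Section 5 and Theorem \ref{T4} in Section 6.

\section{Reduction to a problem on two balls}

Since $\|\Delta u\|_p$ is invariant under dilations, we assume $|\Omega|=1$. We regard radial functions, including $W$, as functions of $s=|B_1||x|^N$. We also replace $H(\tau)$ by $H(\tau/\kappa)$, so that $J(u)=\int H(\kappa|u|)W\,dx$. We write $\gamma=1/r=1-2/N$ and note that $(p-1)(r-1)=1$.

Let $\cG_L$ be the set of nonincreasing $g\in L^p(0,L)$ with mean zero. For $g\in\cG_L$ the primitive $G(s)=\int_0^sg$ is concave, and it is positive on $(0,L)$ unless $g=0$. Put
\begin{equation}\label{U}
\cU g(s)=\gamma\int_s^LG(\sigma)\sigma^{-1-\gamma}d\sigma=\int_0^L\big(\max\{s,\sigma\}^{-\gamma}-L^{-\gamma}\big)g(\sigma)\,d\sigma .
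\end{equation}
The radial function $\kappa^{-1}\cU g$ has Laplacian $-g$ and zero Cauchy data on the ball of volume $L$. Hence it belongs to $W^{2,p}_0$ of that ball. For $v\ge0$, extended by zero, put $I(v)=\int_0^\infty H(v)W\,ds$. Define
\[S_L(\theta)=\sup\{I(\cU g):g\in\cG_L,\ \|g\|_p^p\le\theta\},\quad S(\theta)=S_1(\theta),\quad S=S(1).\]
The map $g\mapsto L^{1/p}g(L\,\cdot)$ shows that
\begin{equation}\label{scale}
S_L(\theta)=LS(\theta)\ \text{ if }W=1,\qquad S_L(\theta)\le LS(\theta)\ \text{ if }L\ge1 .
\end{equation}
If $H(\tau)/\tau^q$ is nondecreasing, then
\begin{equation}\label{hom}
S(\theta)\le\theta^{q/p}S\qquad(0\le\theta\le1).
\end{equation}

Given $g\in\cG_1$ and $a,b\ge0$ with $a+b=1$, define on $(0,a)$ and $(0,b)$, respectively,
\[v(s)=\gamma\int_s^aG(\sigma)\sigma^{-1-\gamma}d\sigma,\qquad w(s)=\gamma\int_s^bG(1-\sigma)\sigma^{-1-\gamma}d\sigma .\]
Replacing $(g,a)$ by $(-g(1-\cdot),b)$ interchanges $v$ and $w$. The next lemma is Talenti's argument \cite{Ta1,Ta2}. A star denotes the decreasing rearrangement on $(0,1)$.

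\begin{lemma}\label{L1}
Let $u\in W^{2,p}_0(\Omega)$, let $g$ be the signed decreasing rearrangement of $f=-\Delta u$, and let $a=|\{u>0\}|$. Then $g\in\cG_1$, $\|g\|_p=\|\Delta u\|_p$, $\kappa u_+^*\le v$ and $\kappa u_-^*\le w$.
\end{lemma}

\begin{proof}
We have $\int f=0$, so $g\in\cG_1$. For every measurable $E\subset\Omega$,
\[\int_Ef\le G(|E|),\qquad -\int_Ef\le G(1-|E|).\]
Let $m(k)=|\{u>k\}|$. Testing with truncations of $u$ gives $-\frac d{dk}\int_{u>k}|\nabla u|^2=\int_{u>k}f$ for a.e.\ $k>0$. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality then give
\[N^2|B_1|^{2/N}m(k)^{1+\gamma}\le-m'(k)\,G(m(k)).\]
Since $N^2|B_1|^{2/N}=\kappa/\gamma$, integration yields $\kappa k\le v(m(k))$ for $0<k<\operatorname{ess\,sup}u$. Thus $\kappa u_+^*\le v$. The same argument applies to $-u$, because $|\{u<0\}|\le b$.
\end{proof}

\begin{lemma}\label{L2}
Suppose that $S<\infty$ and that
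\begin{equation}\label{P}
I(v)+I(w)<S\qquad\text{whenever }g\in\cG_1,\ \|g\|_p=1,\ 0<a<1 .
\end{equation}
Then \textup{(a)} and \textup{(b)} hold, and the supremum in \textup{(a)} equals $S$.
\end{lemma}

\begin{proof}
Let $u\ne0$ with $\|\Delta u\|_p\le1$. After a change of sign, $a>0$. Lemma \ref{L1} and the Hardy--Littlewood inequality give $J(u)\le I(v)+I(w)$. If $a<1$, this is less than $S$. If $a=1$, it equals $I(\cU g)\le S$. This proves (a) and identifies the supremum.

Suppose that $J(u)=S$. Then $a=1$, and $\kappa u^*=\cU g$ because $H$ is strictly increasing. So the Schwarz symmetrization $u^\sharp$ satisfies $-\Delta u^\sharp=g$, and
\[\int|\nabla u|^2=\int fu\le\int_0^1gu^*=\int|\nabla u^\sharp|^2 .\]
Hence equality holds in the P\'olya--Szeg\H{o} inequality. By the theorem of Brothers and Ziemer \cite{BZ}, this forces $u$ to be a translate of $u^\sharp$, provided that $\{\nabla u^\sharp=0\}\cap\{0<u^\sharp<\operatorname{ess\,sup}u\}$ is a null set. This condition holds since $G>0$. As $u>0$ a.e.\ in $\Omega$, the set $\Omega$ is a ball up to a null set. If $W$ is strictly decreasing, a nonzero translation strictly decreases $J$.
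\end{proof}

If $S=\infty$ there is nothing to prove. So it remains to verify \eqref{P} when $S<\infty$. We do this by duality.

A \emph{load on $(0,\ell)$} is a bounded nonincreasing function $\rho\ge0$, $\rho\not\equiv0$, that vanishes on $[\ell,\infty)$. We associate with it
\[M=\int\rho,\qquad V(s)=\int\max\{s,\sigma\}^{-\gamma}\rho(\sigma)\,d\sigma,\qquad [\rho]_L=\min_{c\in\R}\|V-c\|_{L^r(0,L)},\]
where $L\ge\ell$. Since $-V'(s)=\gamma s^{-\gamma}\cdot s^{-1}\int_0^s\rho$, the function $V$ is convex and strictly decreasing. Moreover $V\le Ms^{-\gamma}$, with equality for $s\ge\ell$.

The minimizing constant $c$ is determined by $\int_0^L|V-c|^{r-2}(V-c)=0$, and it increases with $V$. The substitution $z=s^\gamma$ gives
\[\int_0^1|s^{-\gamma}-2|^{r-2}(s^{-\gamma}-2)\,ds=r\int_0^1|1-2z|^{r-2}(1-2z)\,dz=0 .\]
Therefore
\begin{equation}\label{center}
c\le2ML^{-\gamma}.
\end{equation}

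\begin{lemma}\label{L3}
Let $\varphi$ be positive, nonincreasing and integrable on $(0,\ell)$, and let $L\ge\ell$. If $\int\rho\varphi\le\theta^{1/p}[\rho]_L$ for every load on $(0,\ell)$, then $I(\varphi)\le S_L(\theta)$.
\end{lemma}

\begin{proof}
Let $H_n\le H$ agree with $H$ on $[0,n]$ and follow a tangent line beyond $n$. Put $W_n=\min\{W,n\}$. Then $\rho=H_n'(\varphi)W_n1_{(0,\ell)}$ is a load, where $H_n'$ is the right derivative.

By \eqref{U}, $\int\rho\,\cU g=\int_0^L(V-c)g$ for $g\in\cG_L$. A suitable positive multiple $g$ of $|V-c|^{r-2}(V-c)$ lies in $\cG_L$ and satisfies $\|g\|_p^p=\theta$ and $\int\rho\,\cU g=\theta^{1/p}[\rho]_L$. By convexity,
\[S_L(\theta)\ge\int H_n(\cU g)W_n\ge\int H_n(\varphi)W_n+\int\rho(\cU g-\varphi)\ge\int H_n(\varphi)W_n .\]
Now let $n\to\infty$.
\end{proof}

\section{Two lemmas}

From now on $g$, $a$ and $b$ are as in \eqref{P}, and
\[\eps=\int_a^1|g|^p .\]
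Since $G(a)>0$, we have $0<\eps<1$. Interchanging $v$ and $w$ replaces $(b,\eps)$ by $(a,1-\eps)$. Put
\[n(b)=\frac1b\int_0^by(1-y)^{-1-\gamma}dy,\qquad \omega=1+\frac{n(b)}{2-a^{-\gamma}},\]
with $\omega=\infty$ if $a^{-\gamma}\ge2$. Note that $\omega\ge1+b/2$.

The first lemma measures the energy saved in passing from $v$ to a clamped function.

\begin{lemma}\label{L4}
We have $I(v)\le S(1-Q)$ with $Q=\eps(1-\omega^{1-p})$. If $\eps\le1/2$, the same inequality holds with $Q=\eps^2/140$.
\end{lemma}

\begin{proof}
Let $\rho$ be a load on $(0,a)$ with $[\rho]_1=1$, and let $c$ be its minimizing constant. By Lemma \ref{L3} it suffices to show that $(\int\rho v)^p\le1-Q$. We have $\int\rho v=\int_0^a(V-V(a))g$.

Put $d=c-V(a)$. If $d\le0$, then $0\le V-V(a)\le V-c$ on $(0,a)$. Hence $(\int\rho v)^p\le1-\eps$, and both claims follow.

Suppose that $d>0$. By \eqref{center}, $d\le M(2-a^{-\gamma})$. Put $X=\|V-c\|_{L^r(0,a)}$ and $Y=d^rb$. Since $g$ has mean zero,
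\[\int\rho v=\int_0^a(V-c)g-d\int_a^1g\le X(1-\eps)^{1/p}+Y^{1/r}\eps^{1/p}.\]
By H\"older's inequality, for every $\Lambda\ge1$,
\begin{equation}\label{hold}
\Big(\int\rho v\Big)^p\le(X^r+\Lambda Y)^{p-1}\big(1-\eps+\eps\Lambda^{1-p}\big).
\end{equation}
On $(a,1)$ we have $c-V=d+M(a^{-\gamma}-s^{-\gamma})$, and $r\int_a^1(a^{-\gamma}-s^{-\gamma})\,ds=b\,n(b)$. By convexity,
\[\int_a^1(c-V)^r\ge d^rb+d^{r-1}Mb\,n(b)\ge\omega Y .\]
Thus $X^r+\omega Y\le1$, and \eqref{hold} with $\Lambda=\omega$ gives the first claim.

For the second claim, let $V(s_0)=c$. Since $V$ is convex and $c-V(1)\ge d$, we have $|V(s)-c|\ge d|s-s_0|/(1-s_0)$ on $(0,1)$. As $r\le3$,
\[1\ge\frac{d^r}{r+1}\Big[1-s_0+s_0\Big(\frac{s_0}{1-s_0}\Big)^r\Big]\ge\frac{d^r}{8}.\]
Hence $Y\le8b$ and $\omega\ge1+Y/16$. If $Y\ge\eps/4$, then
\[1-\omega^{1-p}\ge1-(1+\eps/64)^{-1/2}\ge\eps/140,\]
and we are done. If $Y<\eps/4$, take $\Lambda=2^{r-1}$ in \eqref{hold}. Then $\Lambda^{1-p}=1/2$ and $(p-1)(\Lambda-1)\le3/2$. Since $X^r+Y\le1$,
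\[\Big(\int\rho v\Big)^p\le e^{3Y/2-\eps/2}\le e^{-\eps/8}\le1-\eps^2/140 .\qedhere\]
\end{proof}

The second lemma dominates $w$ by a clamped function of the same energy on a larger ball.

\begin{lemma}\label{L5}
Let $\lambda=2^r$, or let $N\ge9$ and $\lambda=15/8$. Then $I(w)\le\max\{1,\lambda b\}\,S(\eps)$. If $W=1$, then $I(w)\le\lambda b\,S(\eps)$.
\end{lemma}

\begin{proof}
For a load on $(0,b)$ we have $\int\rho w\le\eps^{1/p}\|V-V(b)\|_{L^r(0,b)}$. Also, $[\rho]_L$ increases with $L$. By Lemma \ref{L3} and \eqref{scale}, it suffices to prove
\[\|V-V(b)\|_{L^r(0,b)}\le[\rho]_{\lambda b}.\]
By scaling we may take $b=M=1$, so that $V(1)=1$. Let $c=1+d$ be the minimizing constant on $(0,\lambda)$. By \eqref{center}, $d\le2\lambda^{-\gamma}-1$. If $d\le0$ the claim is clear. This settles the case $\lambda=2^r$.

Let $N\ge9$, $\lambda=15/8$ and $d>0$. Then $\gamma\ge7/9$, $r\le9/7$ and $d<0.227$. We use $|y-d|^r\ge y^r-rdy^{r-1}$ for $y\ge0$, together with
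\[\int_0^1(V-1)^{r-1}\le\int_0^1(s^{-\gamma}-1)^{r-1}ds=1 .\]
These give
\[[\rho]_\lambda^r-\int_0^1(V-1)^r\ge-rd+\int_1^\lambda(d+1-s^{-\gamma})^rds .\]
The mean of $1-s^{-7/9}$ over $(1,15/8)$ exceeds $0.228$. By Jensen's inequality, the right side is at least $-\frac97d+\frac78(d+0.228)^{9/7}$. This is positive. Indeed, $d(d+0.228)^{-9/7}$ increases on $[0,0.227]$, and at the right endpoint $\frac97d<0.292$ while $\frac78(d+0.228)^{9/7}>0.317$.
\end{proof}

\section{Proofs of Theorem \ref{T2} and Theorem \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
By symmetry we assume $\eps\le1/2$. By \eqref{hom}, $S(\theta)\le\theta^8S$. Take $\lambda=2^r\le8$. If $\lambda b\le1$, Lemmas \ref{L4} and \ref{L5} give
\[\frac{I(v)+I(w)}S\le\Big(1-\frac{\eps^2}{140}\Big)^8+\eps^8\le1-\frac{\eps^2}{20}+\frac{\eps^2}{64}<1 .\]
If $\lambda b>1$, we use $1-\omega^{1-p}\ge1-(1+b/2)^{-1/2}\ge b/6$ and obtain
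\[\frac{I(v)+I(w)}S\le1-\frac{\eps b}6+8b\eps^8\le1-\frac{\eps b}6+\frac{\eps b}{16}<1 .\]
This proves \eqref{P}.
\end{proof}

We now need better bounds for $\omega$. If $0<z<1$ and $a^{-\gamma}<2$, then
\begin{equation}\label{crit}
\omega^{-1}<z\iff n(b)\,z>(1-z)(2-a^{-\gamma}).
\end{equation}
The binomial series gives
\begin{equation}\label{nb}
n(b)>\tfrac b2(1+b+b^2)\qquad\text{for }\gamma\ge3/5 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
This time we assume $b\le1/2$ and put no restriction on $\eps$. We claim that
\begin{equation}\label{om4}
\omega^{-4}<1-\tfrac{15}8b .
\end{equation}
Since $\gamma\ge3/4$, we have $2-a^{-\gamma}\le1-\frac34b-\frac12b^2-\frac12b^3$. Put $z=1-\frac b2-\frac{b^2}2-b^3$. Then
\[(1+b+b^2)z-(1+b+2b^2)\big(1-\tfrac34b-\tfrac12b^2-\tfrac12b^3\big)=\tfrac b4(1-b)(1-2b)\ge0 .\]
So $\omega^{-1}<z$ by \eqref{crit} and \eqref{nb}. For $b\le1/2$ we have $z^2\le1-b-\frac34b^2-\frac12b^3$. Squaring gives $z^4\le1-2b+bP(b)$, where
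\[P(b)=-\tfrac12b+\tfrac12b^2+\tfrac{25}{16}b^3+\tfrac34b^4+\tfrac14b^5 .\]
The polynomial $P$ is convex on $[0,1/2]$, with $P(0)=0$ and $P(1/2)=1/8$. This proves \eqref{om4}.

Let $\nu=q/p\ge1$. By Lemmas \ref{L4} and \ref{L5} and by \eqref{hom},
\[\frac{I(v)+I(w)}S\le\big(1-\eps(1-\omega^{1-p})\big)^\nu+\tfrac{15}8b\,\eps^\nu .\]
The right side is convex in $\eps$ and equals $1$ at $\eps=0$. At $\eps=1$ it equals $\omega^{-q/r}+\frac{15}8b$, which is less than $1$ by \eqref{om4}, since $q\ge4r$. This proves \eqref{P}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In our normalization $H(\tau)=\Phi(\tau^r)$ and $W=1$, and $S<\infty$ by Theorem B. If $N\ge9$, then $k_0r\ge\max\{p,4r\}$, so Theorem \ref{T2} applies. Let $4\le N\le8$. By symmetry we assume $\eps\le1/2$.

\subsection{Preliminary bounds}
Put $k_s(\sigma)=\max\{s,\sigma\}^{-\gamma}-1$. Differentiation in $s$ shows that
\begin{equation}\label{K}
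K(s):=\int_0^1k_s^r\,d\sigma=\int_s^1(1-\sigma^\gamma)^{r-1}\frac{d\sigma}\sigma\le\log\frac1s .
\end{equation}
We have $w(bs)=\int_0^1k_s\hat g$, where $\hat g(\sigma)=-b^{1/p}g(1-b\sigma)$ satisfies $\|\hat g\|_p^p=\eps$. By H\"older's inequality,
\begin{equation}\label{point}
w(bs)^r\le\eps^{r-1}K(s),\qquad (\cU f)^r\le K\quad(f\in\cG_1,\ \|f\|_p\le1).
\end{equation}

To bound $S$ from below, we test with $U=(1-|x|)^2$ on $B_1$. The function $-\Delta U=2(N-1)/|x|-2N$ is decreasing in $|x|$. The mean of $|\Delta U|^p$ over $B_1$ is
\begin{align*}
D&=N2^p\int_0^1|N-1-Ny|^py^{p-1}dy\\
&\le N2^p\Big[\Big(\frac{(N-1)^2}N\Big)^p\frac{\Gamma(p)\Gamma(p+1)}{N!}+\frac1{N(p+1)}\Big].
\end{align*}
For any $0<Z\le(N(N-2))^rD^{1-r}$, termwise integration gives
\begin{equation}\label{test}
S\ge\sum_{k=k_0}^{20}\frac{Z^k}{k!}\,\frac{N!}{(2rk+1)(2rk+2)\cdots(2rk+N)} .
\end{equation}

\subsection{The case $N=4$}
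Here $p=r=2$, and $D=8$ exactly. Thus we may take $Z=8$, and the first eleven terms of \eqref{test} already give $S>0.33$. Put
\[T(s)=\int_0^1k_s=1-\sqrt s,\qquad K_0=K-T^2 .\]
Then $K(s)=\log\frac1s-2+2\sqrt s$ and $\int T^2=\int K_0=\frac16$.

Since $f\in\cG_1$ has mean zero, $(\cU f)^2\le K_0\|f\|_2^2$. The inequality $e^{\theta z}-1\le\theta^2(e^z-1)+\theta(1-\theta)z$ then gives $S(\theta)\le\theta^2S+\theta(1-\theta)/6$. Consequently, for $0\le Q\le1$,
\begin{equation}\label{gain}
S-S(1-Q)\ge Q\,h(Q),\qquad h(Q)=0.493-0.164\,Q .
\end{equation}

We now sharpen Lemma \ref{L4}. Let $F=G(a)$ and $y=\sqrt a$, and define $\xi,\eta,\zeta\ge0$ by
\[\xi^2=1-\eps-\frac{F^2}a,\qquad\eta^2=\frac{F^2}{ab},\qquad\zeta^2=\eps-\frac{F^2}b .\]
Then $\xi^2+\eta^2+\zeta^2=1$ and $\eta>0$. For a load on $(0,a)$, let $m$ be the mean of $V-V(a)$ over $(0,a)$, and let $X=\|V-V(a)-m\|_{L^2(0,a)}$. Then
\[\int\rho v\le X\xi+m\sqrt{ab}\,\eta .\]
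Since $V\le Ms^{-1/2}$, we have $m\le M/y$. The means of $V$ over $(0,a)$ and $(a,1)$ differ by
\[m+\frac{M(1-y)}{y(1+y)}\ge\frac{2m}{1+y}.\]
Decomposing the variance of $V$, we get $[\rho]_1^2\ge X^2+4abm^2/(1+y)^2$. The Cauchy--Schwarz inequality and Lemma \ref{L3} now yield
\begin{equation}\label{Q4}
I(v)\le S(1-Q),\qquad Q=\zeta^2+\delta\eta^2>0,\qquad\delta=1-\frac{(1+y)^2}4 .
\end{equation}

Next we estimate $w$. The function $\hat g$ has mean $y\eta$ and variance $\zeta^2$. Hence
\[w(bs)^2\le\big(y\eta T+\zeta\sqrt{K_0}\big)^2\le Q\Big(\frac a\delta T^2+K_0\Big).\]
Also $w(bs)^2\le K/2$ by \eqref{point}. Put $\Theta=(e^{K/2}-1)/(K/2)$, so that $e^{w(bs)^2}-1\le w(bs)^2\Theta$. We have
\[1\le\Theta\le\tfrac12(1+e^{K/2}),\qquad e^{K/2}=s^{-1/2}e^{\sqrt s-1}.\]
Direct integration gives
\[\int K\Theta=2-\frac4e,\qquad\frac16\le\int T^2\Theta\le\frac1{12}+2-\frac5e<0.244 .\]
In particular $\int K_0\Theta<0.362$. Since $b/\delta=4(1+y)/(3+y)\le2$, we obtain
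\begin{equation}\label{w4}
I(w)\le(0.488-0.126\,b)\,Q,\qquad I(w)\le\Big(1-\frac2e\Big)b\le0.265\,b .
\end{equation}

Suppose that \eqref{P} fails. Then $I(w)\ge Qh(Q)$ by \eqref{gain} and \eqref{Q4}. The function $Qh(Q)$ increases on $[0,1]$, so the second bound in \eqref{w4} gives $Q\le0.71$. The two bounds together give
\[h(Q)\,(1+0.475\,Q)\le0.488 .\]
But the left side is concave in $Q$, equals $0.493$ at $Q=0$, and exceeds $0.5$ at $Q=0.71$. This contradiction proves \eqref{P}.

\subsection{The case $5\le N\le8$}
Here $1<r<2$, so $z\mapsto(1-(1-z)^{r-1})/z$ increases on $(0,1)$. Substituting $z=\sigma^\gamma$ in \eqref{K}, we get
\[K(s)\le\widetilde K(s):=\log\frac1s-R(1-s^\gamma)\]
for any
\[0\le R\le r\int_0^1\frac{1-(1-z)^{r-1}}z\,dz=r\Big(\frac{\Gamma'(r)}{\Gamma(r)}-\Gamma'(1)\Big).\]
Let $A_k=\int_0^1\widetilde K^k/k!$. Since $\widetilde K(1)=0$ and $-s\widetilde K'\le1$, integration by parts shows that $A_{k+1}\le A_k$.

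Choose constants $A\ge A_{k_0}$ and $E\ge\int_0^1\Phi(2^{1-r}\widetilde K)$, and let $S_0$ be a lower bound for the sum in \eqref{test}. These quantities are explicit, because
\[\int_0^1e^{\theta\widetilde K}ds=\sum_{k\ge0}A_k\theta^k=e^{-\theta R}\sum_{j\ge0}\frac{(\theta R)^j}{j!\,(1-\theta+j\gamma)}\qquad(0\le\theta<1).\]
The following values are admissible. The constant $c_N$ is used below.
\[
\begin{array}{c|ccccccc}
N&k_0&R&A&E&Z&S_0&c_N\\\hline
5&2&1.26&0.395&0.372&12.1&0.75&0.75\\
6&2&0.92&0.508&0.77&15.19&1.32&1\\
7&3&0.72&0.540&0.92&17.79&1.56&1.25\\
8&3&0.59&0.603&1.39&20.17&1.73&1.4
\end{array}
\]
Since $k(r-1)\ge1$ for $k\ge k_0$, the function $S(\theta)$ is convex. For the same reason, \eqref{point} gives
\begin{equation}\label{wE}
I(w)\le2\eps bE .
\end{equation}

Put $b_0=1-2^{-r}$, $\theta_0=1-c_Nb_0/2$ and $\tau=\theta_0^{r-1}$. By \eqref{point}, each term $\int(\cU f)^{rk}/k!$ with $k\ge k_0$ and $\|f\|_p\le1$ is at most $A$. Replacing $f$ by $\theta_0^{1/p}f$ multiplies this term by $\tau^k$. Treating the first two terms separately, we find
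\[S-S(\theta_0)\ge(1-\tau^{k_0+2})S_0-A\big(\tau^{k_0}+\tau^{k_0+1}-2\tau^{k_0+2}\big).\]
For $N=5,6,7,8$ the right side exceeds $0.28$, $0.55$, $0.83$, $0.88$, respectively. The corresponding values of $b_0E$ are less than $0.26$, $0.50$, $0.58$, $0.84$. Therefore
\begin{equation}\label{num}
S-S(\theta_0)>b_0E .
\end{equation}

We next show that
\begin{equation}\label{lin}
1-\omega^{1-p}\ge c_Nb\qquad(0<b\le b_0).
\end{equation}
Since $\gamma\ge3/5$, we have $2-a^{-\gamma}\le1-0.6b-0.48b^2$. With $z=1-b(1+b)/2$,
\[(1+b+b^2)z-(1+b)(1-0.6b-0.48b^2)=0.1b+1.08b^2-0.52b^3-0.5b^4>0 .\]
So $\omega^{-1}<z$ by \eqref{crit} and \eqref{nb}.

The second derivative of $z^{p-1}$ has the sign of $(p-2)(b+\frac12)^2-z$, which increases with $b$. Thus $z^{p-1}$ is first concave and then convex. Its slope at $0$ is $-(p-1)/2\le-c_N$. Hence it suffices to check $z^{p-1}\le1-c_Nb$ at $b=b_0$. There the left side is less than $0.28$, $0.22$, $0.18$, $0.14$, and the right side exceeds $0.48$, $0.35$, $0.22$, $0.15$. This proves \eqref{lin}.

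Let $b\le b_0$. We have $c_N\eps b=(2\eps b/b_0)(1-\theta_0)$ with $2\eps b/b_0\le1$. The convexity of $S(\theta)$ and \eqref{num} give
\begin{equation}\label{last}
S(1-c_N\eps b)+2\eps bE<S .
\end{equation}
Together with Lemma \ref{L4}, \eqref{lin} and \eqref{wE}, this proves \eqref{P}.

Finally let $b>b_0$. Apply Lemma \ref{L5} to $v$ with $\lambda=2^r$. With \eqref{wE} this gives
\[I(v)+I(w)\le2^r(1-b)\,S(1-\eps)+2\eps bE .\]
The right side is affine in $b$. At $b=b_0$ it is less than $S$ by \eqref{last}, because $c_Nb_0<1$. At $b=1$ it is at most $E<S$. So \eqref{P} holds in all cases, and Theorem \ref{T1} follows from Lemma \ref{L2}.\qed

\section{Proof of Theorem \ref{T4}}

By (a) and (b), it suffices to show that the supremum of $J$ is attained on $\Omega$ and on $\Omega^\sharp$. In case (i) this is Theorem C.

In case (ii), we may assume $|\Omega|=1$. Take a maximizing sequence $u_j$ that converges to some $u$ weakly in $W^{2,p}_0(\Omega)$ and almost everywhere. The bound \eqref{K} holds for all $N\ge3$. With Lemma \ref{L1} and H\"older's inequality it gives
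\[\beta_N\big((u_j)_\pm^*(s)\big)^r\le\log\frac1s .\]
By the Hardy--Littlewood inequality, for measurable $F\subset\Omega$, the contribution of $F$ to $J(u_j)$ is at most
\[C\int_0^{|F|}\Big(1+\log\frac1s\Big)^Cs^{-\alpha/\beta_N-t/N}ds ,\]
with $C$ independent of $j$ and $F$. Since $\alpha/\beta_N+t/N<1$, the integrands of $J(u_j)$ are uniformly integrable. Vitali's theorem gives $J(u_j)\to J(u)$. As $\|\Delta u\|_p\le1$, the function $u$ is a maximizer. The same argument applies on $\Omega^\sharp$.\qed

\end{document}
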